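# A short proof of the Balan–Jiang lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a half-page, self-contained proof of the Bandeira–Mixon–Steinerberger theorem $c\sqrt n\le C_n\le n$, with $c=1/335$ for every $n$. The example is a random orthogonal projection. A separate argument, in an appendix, improves the lower bound to $cn/(\log n)^{13}$.

## 1. Introduction

For a positive semidefinite matrix $A\in\mathbb C^{n\times n}$, let $\|A\|_1=\sum_{i,j}|A_{ij}|$, and put

$$
\gamma_+(A)=\inf\Big\{\sum_k\|x_k\|_1^2:\ A=\sum_k x_kx_k^*\Big\},
\qquad
C_n=\sup_{A\succeq0,\ A\ne0}\frac{\gamma_+(A)}{\|A\|_1}.
$$

The sums are finite and $x_k\in\mathbb C^n$.

**Previous results.** Balan and Jiang [1] asked for the size of $C_n$ and observed that $C_n\le n$. Bandeira, Mixon and Steinerberger [2] proved $C_n\ge c\sqrt n$ with an unspecified $c>0$. This was used in [1] to answer a question of Feichtinger, Heil and Larson. I know of no other proof of this lower bound, and of no better one.

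The proof in [2] passes to a dual problem and tests it on a shifted random sign matrix. It uses the Bai–Yin theorem, a tail bound for the norms of all small principal submatrices, and a splitting of vectors into large and small coordinates.

**What is new.** We prove the theorem of [2] without any of these tools.

**Theorem 1.** *For every $n\ge1$,*

$$\frac{\sqrt n}{335}\le C_n\le n.$$

*The lower bound is witnessed by a real orthogonal projection.*

The main observation is that every vector in a decomposition of $A$ lies in the range of $A$. So we take $A$ to be the projection onto a large subspace in which every unit vector has large $\ell_1$ norm.

Such subspaces were found by Kashin [3]. We do not assume his theorem: Steps 1 and 2 below prove what we need from scratch. They combine a volume comparison, an idea used for this purpose by Szarek [8], with a reduction to the vertices of a section of the $\ell_1$ ball, as in Rudelson [6]. No nets, concentration inequalities or eigenvalue estimates are needed.

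The appendix proves a stronger, new bound by a less elementary method. Theorem 1 does not depend on it.

**Theorem 2.** *There is an absolute constant $c>0$ such that $C_n\ge cn/(\log n)^{13}$ for all $n\ge2$. In particular, $C_n=n^{1-o(1)}$.*

## 2. Proof of Theorem 1

**Upper bound.** By Cauchy–Schwarz, any decomposition of $A$, for instance the spectral one, satisfies

$$\sum_k\|x_k\|_1^2\le n\sum_k\|x_k\|_2^2=n\operatorname{tr}A\le n\|A\|_1 .$$

**Lower bound.** For real $A$ it suffices to consider real decompositions. Indeed, if $x=u+iv$ with $u,v$ real, then $\operatorname{Re}(xx^*)=uu^T+vv^T$, and $\|u\|_1^2+\|v\|_1^2\le\|x\|_1^2$ by the triangle inequality for the plane vectors $(|u_j|,|v_j|)$.

Put $m=\lceil n/2\rceil$ and $t=\sqrt m/(4e)$. Let $G$ be an $(m-1)\times n$ matrix of independent standard Gaussians. Its kernel $E\subseteq\mathbb R^n$ has dimension $d\ge n/2$. We first show that, for some $G$, every $x\in E$ satisfies

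$$\|x\|_1\ge t\|x\|_2. \tag{1}$$

*Step 1. For some $G$, (1) holds for all $x\in E$ with at most $m$ nonzero coordinates.*

Fix a set $S$ of $m$ coordinates. The vectors of $E$ supported in $S$ form the kernel of an $(m-1)\times m$ Gaussian matrix. This kernel is almost surely a line, uniformly distributed by rotation invariance. It therefore has the law of $\mathbb Rz$, where $z$ is uniform in the Euclidean unit ball of $\mathbb R^m$.

If (1) fails on this line, then $\|z\|_1<t$. The $\ell_1$ ball of radius $t$ has volume $(2t)^m/m!$, and the Euclidean unit ball contains a cube of side $2/\sqrt m$. So the probability of failure is at most

$$\frac{(2t)^m/m!}{(2/\sqrt m)^m}=\frac{(m/e)^m}{m!}\,4^{-m}\le 2^{-n}.$$

There are fewer than $2^n$ sets $S$, so some $G$ works for all of them. Fix such a $G$.

*Step 2. Inequality (1) holds on all of $E$.*

It suffices to check (1) for a vector $x$ maximizing $\|x\|_2$ on $\{x\in E:\|x\|_1=1\}$. Suppose $x$ has more than $m$ nonzero coordinates. Then the $m$ linear equations

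$$Gh=0,\qquad \sum_j\operatorname{sign}(x_j)h_j=0$$

have a solution $h\ne0$ supported on those coordinates. If $h$ is scaled to be small enough, both $x+h$ and $x-h$ have $\ell_1$ norm $1$. They lie in $E$, and by the parallelogram law one of them is longer than $x$, a contradiction. So Step 1 applies to $x$.

*Step 3. Take the orthogonal projection $P$ onto $E$.*

Let $P=\sum_kx_kx_k^T$. For every $w\perp E$ we have $\sum_k\langle w,x_k\rangle^2=w^TPw=0$, so each $x_k$ lies in $E$. By (1),

$$\sum_k\|x_k\|_1^2\ge t^2\sum_k\|x_k\|_2^2=t^2\operatorname{tr}P=t^2d .$$

By Cauchy–Schwarz, $\|P\|_1\le n\sqrt{\operatorname{tr}P^2}=n\sqrt d$. Since $m,d\ge n/2$,

$$C_n\ge\frac{t^2\sqrt d}{n}\ge\frac{\sqrt n}{32\sqrt2\,e^2}\ge\frac{\sqrt n}{335}.\qquad\blacksquare$$

## Appendix. Proof of Theorem 2

This appendix is not needed for Theorem 1.

As in [2], we test decompositions against a shifted random matrix $W$. The new ingredient is to choose a $W$ computed by a fast transform and to introduce a variable for each intermediate value of the computation. This makes $A$ sparse, so that $\|A\|_1$ is nearly linear in $n$. The encoding is modelled on Kitaev's circuit Hamiltonian [4].

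Write $\|\cdot\|$ for the operator norm. We use two published results.

**(A)** (Rudelson–Vershynin [7, Section 3].) There is $c_0>0$ with the following property. Let $N=2^\ell$, and let $d\le N$ and $2\le K\le c_0d/\ell^4$ be integers. Then some $d$ columns of the orthogonal $N\times N$ Walsh–Hadamard matrix form a matrix $\Phi$ all of whose $K\times d$ submatrices have norm at most $\sqrt{2d/N}$.

**(B)** (Oliveira; see Tropp [9, Theorem 1.2].) For symmetric $p\times p$ matrices $M_i$, independent uniform signs $\varepsilon_i$, and $u>0$,

$$\mathbb P\Big(\Big\|\sum_i\varepsilon_iM_i\Big\|\ge u\Big)\le2p\exp\Big(-\frac{u^2}{2\|\sum_iM_i^2\|}\Big).$$

### Setup

Let $\ell$ be large, and set

$$N=2^\ell,\quad \lambda=\frac1{100},\quad d=\Big\lfloor\frac{\lambda^2N}{2\ell}\Big\rfloor,\quad \rho=\frac dN,\quad K=\Big\lfloor\frac{c_0d}{\ell^4}\Big\rfloor,\quad s=\Big\lfloor\frac{\rho K}{8\ell}\Big\rfloor .$$

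Thus $\rho\asymp1/\ell$, $K\asymp N/\ell^5$ and $s\asymp N/\ell^7$.

Take $\Phi$ from (A). The fast Walsh–Hadamard transform gives $\Phi=U_\ell\cdots U_1$, where $U_1$ is $N\times d$ and the other factors are $N\times N$. Each $U_j$ is an isometry with at most two nonzero entries per row, all equal to $\pm1/\sqrt2$.

Put $n=d+\ell N$ and define $V:\mathbb R^d\to\mathbb R^n$ by

$$Vy=(y,\ U_1y,\ U_2U_1y,\ \dots,\ \Phi y).$$

Each row of $V$ has Euclidean norm at most $1$. Let $\mathcal N\subset\mathbb R^d$ be the set of averages of $s$ signed rows of $V$, with repetitions allowed. For large $\ell$ we have $2n\le e^\ell$, so $|\mathcal N|\le(2n)^s\le e^{\rho K/8}$.

### Choosing the signs

There is a diagonal sign matrix $D$ for which $W=\Phi^TD\Phi$ satisfies

$$\|W\|\le\lambda,\qquad \operatorname{tr}W^2\ge\frac{\rho d}2,\qquad |y^TWy|\le3\rho\|y\|_2^2\quad\text{for all }y\in\mathcal N. \tag{2}$$

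To see this, let $D$ have independent uniform signs $\varepsilon_i$. We check that each condition fails with probability $o(1)$ as $\ell\to\infty$.

1. The rows $\phi_i$ of $\Phi$ have $\|\phi_i\|_2^2=\rho$. Hence $W=\sum_i\varepsilon_i\phi_i\phi_i^T$ with $\sum_i(\phi_i\phi_i^T)^2=\rho I$. By (B), the first condition fails with probability at most $2de^{-\lambda^2/(2\rho)}\le2(2/e)^\ell$.

2. The variable $\operatorname{tr}W^2=\sum_{i,j}\varepsilon_i\varepsilon_j\langle\phi_i,\phi_j\rangle^2$ has mean $\rho d$ and variance $2\sum_{i\ne j}\langle\phi_i,\phi_j\rangle^4\le2\rho^2d$. By Chebyshev's inequality, the second condition fails with probability at most $8/d$.

3. Fix a unit vector $y$ and put $z=\Phi y$, so that $y^TWy=\sum_i\varepsilon_iz_i^2$. By (A), the $K$ largest numbers $z_i^2$ sum to at most $2\rho$. Each remaining $z_i^2$ is then at most $2\rho/K$, so the remaining $z_i^4$ sum to at most $2\rho/K$. By (B) with $p=1$, we get $\mathbb P(|y^TWy|>3\rho)\le2e^{-\rho K/4}$. By a union bound over $\mathcal N$, the third condition fails with probability at most $2e^{-\rho K/8}$.

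Fix $D$ satisfying (2). Replacing $D$ by $-D$ if necessary, assume also that $\operatorname{tr}W\ge0$.

### An inequality for every vector

For all $x\in\mathbb R^n$, the vector $y=V^Tx$ satisfies

$$y^TWy\le8\rho\|y\|_2^2+\frac2{\rho s}\|x\|_1^2. \tag{3}$$

We use Maurey's sampling argument [5]. By homogeneity assume $\|x\|_1=1$, so that $y$ is the mean of a random signed row of $V$. The average of $s$ independent copies has mean squared distance at most $1/s$ from $y$. Hence $y=y'+h$ for some $y'\in\mathcal N$ with $\|h\|_2^2\le1/s$. By (2),

$$
\begin{aligned}
y^TWy&\le3\rho\|y'\|_2^2+2\|y'\|_2\|h\|_2+\|h\|_2^2\\
&\le4\rho\|y'\|_2^2+(1+1/\rho)\|h\|_2^2\\
&\le8\rho\|y\|_2^2+(8\rho+1+1/\rho)\|h\|_2^2 .
\end{aligned}
$$

Since $\rho\le1/4$, this gives (3).

### The matrix

For $\xi=(\xi_0,\dots,\xi_\ell)\in\mathbb R^d\times(\mathbb R^N)^\ell$, define the real symmetric matrix $A$ by

$$\xi^TA\xi=2\lambda\|\xi_0\|_2^2+\xi_\ell^TD\xi_\ell+\frac{2\ell}\lambda\sum_{j=1}^\ell\|\xi_j-U_j\xi_{j-1}\|_2^2 .$$

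The sum consists of $\ell N$ squares of linear forms, each with at most three nonzero coefficients, all of modulus at most $1$. Hence $\|A\|_1=O(\ell^2N)$.

To see that $A\succeq0$, put $r=\xi_\ell-\Phi\xi_0$. Telescoping and Cauchy–Schwarz give

$$\|r\|_2^2\le\ell\sum_j\|\xi_j-U_j\xi_{j-1}\|_2^2.$$

Since $\|W\|\le\lambda$, we also have

$$\xi_\ell^TD\xi_\ell\ge-\lambda\|\xi_0\|_2^2-2\|\xi_0\|_2\|r\|_2-\|r\|_2^2\ge-2\lambda\|\xi_0\|_2^2-\frac2\lambda\|r\|_2^2 .$$

Together these show that $\xi^TA\xi\ge0$.

Now let $A=\sum_kx_kx_k^T$ be any real decomposition, and put $y_k=V^Tx_k$. Substituting $\xi=Vy$ in the definition of $A$ gives

$$\sum_ky_ky_k^T=V^TAV=2\lambda I+W .$$

This matrix has trace at most $3\lambda d$. Summing (3) over $k$ therefore yields

$$\frac{\rho d}2\le\operatorname{tr}\big(W(2\lambda I+W)\big)\le24\lambda\rho d+\frac2{\rho s}\sum_k\|x_k\|_1^2 .$$

As $24\lambda<1/4$, we obtain $\gamma_+(A)\ge\rho^2ds/8\asymp N^2/\ell^{10}$. Hence $C_{d+\ell N}\ge c'N/\ell^{12}$ for an absolute $c'>0$.

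Finally, $C_n$ is nondecreasing, by padding matrices with zeros. Given any large $n$, choose the largest $\ell$ with $(\ell+1)2^\ell\le n$. Then $\ell\asymp\log n$ and $N\asymp n/\log n$, so $C_n\ge cn/(\log n)^{13}$. Decreasing $c$ covers the finitely many remaining $n\ge2$. $\blacksquare$

## References

[1] R. Balan and F. Jiang, *Factorization of positive-semidefinite operators with absolutely summable entries*, arXiv:2409.20372.

[2] A. S. Bandeira, D. G. Mixon and S. Steinerberger, *A lower bound for the Balan–Jiang matrix problem*, arXiv:2405.06154.

[3] B. S. Kashin, *Diameters of some finite-dimensional sets and classes of smooth functions*, Izv. Akad. Nauk SSSR Ser. Mat. 41 (1977), 334–351.

[4] A. Yu. Kitaev, A. H. Shen and M. N. Vyalyi, *Classical and Quantum Computation*, American Mathematical Society, 2002.

[5] G. Pisier, *Remarques sur un résultat non publié de B. Maurey*, Séminaire d'Analyse Fonctionnelle 1980–1981, École Polytechnique, Exp. V.

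[6] M. Rudelson, *Lower estimates for the singular values of random matrices*, C. R. Acad. Sci. Paris, Ser. I 342 (2006), 247–252.

[7] M. Rudelson and R. Vershynin, *Sparse reconstruction by convex relaxation: Fourier and Gaussian measurements*, Proc. 40th Conference on Information Sciences and Systems, 2006; arXiv:math/0602559.

[8] S. J. Szarek, *On Kashin's almost Euclidean orthogonal decomposition of $\ell_1^n$*, Bull. Acad. Polon. Sci. 26 (1978), 691–694.

[9] J. A. Tropp, *User-friendly tail bounds for sums of random matrices*, Found. Comput. Math. 12 (2012), 389–434; arXiv:1004.4389.
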